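\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lec}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Prandtl--Batchelor selection in a disc at rest, for forces concentrated down to the viscous scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a compactly supported vector field in the unit disc that is bounded in $L^1$, is smooth near the centre, and elsewhere varies on length scales no shorter than $\sigma$. Suppose that the rotational average $\bar u$ of the Stokes flow driven by $f$ turns in one direction. We show that for $\nu\leq c\sigma$ the steady Navier--Stokes equations with viscosity $\nu$, force $\nu f$ and a no-slip wall at rest have a solution $u$ close to $\bar u$, and we estimate $u-\bar u$. Thus the Prandtl--Batchelor selection law extends to forces that converge to measures. In particular, point forces sustain circular flows with piecewise constant vorticity. The range $\nu \lec \sigma$ cannot be enlarged.
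\end{abstract}

\section{Introduction}
We study the steady incompressible Navier--Stokes equations
\begin{equation}\label{NSE}
\begin{split}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p&=\nu f,\\
\div u&=0
\end{split}
\end{equation}
in the unit disc $D\subset\RR^2$, with $u=0$ on $\p D$, as the viscosity $\nu$ tends to $0$. A force of order $\nu$ is what is needed to balance the viscous losses of a flow of order one. Equivalently, one can fix the viscosity and drive the fluid by a large multiple of $f$.

The steady Euler equations have infinitely many solutions in $D$, and the question is which of them are limits of viscous flows. Determining such limits is Problem~11b of Yudovich \cite{yudovich}. Prandtl \cite{prandtl} and Batchelor \cite{batchelor} proposed a selection law, obtained by integrating the equations along closed streamlines. Without a force it says that the vorticity is constant in each eddy; see \cite{wood,kim,din} for the value of the constant and \cite{gxx} for recent rigidity results. Okamoto \cite{okamoto} derived the corresponding necessary condition for forces of order $\nu$. For a circular flow in $D$ the law predicts the limit $\bar u(x)=\Omega(|x|)x^\perp$, where $x^\perp=(-x_2,x_1)$ and
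\begin{equation}\label{Omega}
\Omega(r)=\Omega[f](r):=\frac1{4\pi}\int_D\left(\frac1{\max(r,|y|)^2}-1\right)y^\perp\cdot f(y)\dd y .
\end{equation}
This is the Stokes flow driven by the rotational average of $f$.

Viscous flows that obey the law were first constructed by Fei, Gao, Lin and Tao \cite{fglt_disk}, in a disc whose wall rotates almost rigidly. In \cite{fglt_annulus} they treated \eqref{NSE} in an annulus with rotating walls and a fixed smooth force. Chen, Fei, Lin and Zhao \cite{cflz} allowed a force that concentrates at the centre of a rotating disc and creates a point vortex there. In all these works the limit flow does not vanish at the wall, and a positive lower bound on its speed is a hypothesis of \cite{fglt_annulus}. Limits that do vanish somewhere have been studied in flat geometries. We refer to \cite{gvm,cwz} for perturbations of shear flows over a wall at rest, to \cite{jst} for symmetric flows near the Poiseuille flow, and to \cite{jt} for a channel with counter-moving walls.

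These results leave open the basic case of a container at rest, stirred by a force without symmetry. They also leave open whether \eqref{Omega}, which makes sense for measures, still describes the limit when the force is singular. For a force applied at one point $x_0\neq0$ it predicts a jump of the vorticity along the whole circle $|x|=|x_0|$. Our main theorem answers both questions for flows that turn in one direction.

\begin{thm}[Main result]\label{thm_main}
Let $0<\alpha<\beta<1$ and $M\geq1$. There exist $c,C>0$, depending only on $\alpha,\beta,M$, with the following property. Let $\sigma\in(0,1]$, and let $f\in C^\infty(\RR^2;\RR^2)$ vanish for $|x|\geq\beta$ and satisfy
\begin{gather}
\|f\|_{L^1}+\sigma^2\|\nabla^2f\|_{L^1}+\|f\|_{C^3(\{|x|\leq\alpha\})}\leq M,\label{ass1}\\
\Omega[f](r)\geq(1-r)/M\qquad\text{for }r\in[0,1].\label{ass2}
\end{gather}
Then for every $\nu\in(0,c\sigma]$ the system \eqref{NSE} has a smooth solution with $u|_{\p D}=0$ such that
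\begin{equation}\label{main_ests}
\begin{split}
\|u-\bar u\|_{L^\infty(D)}+\|\nabla(u-\bar u)\|_{L^2(D)}&\leq C(\nu/\sigma)^{1/60}\\
\text{and}\qquad\|u-\bar u\|_{L^2(D)}&\leq C\nu^{1/7}.
\end{split}
\end{equation}
\end{thm}
Throughout, the constants implicit in $\lec$ and $\sim$ depend only on $\alpha,\beta,M$. We have not optimised the exponents, and we do not claim uniqueness. The part of $f$ that is not rotationally symmetric need not be small. The case $\Omega<0$ follows by a reflection.

The restriction $\nu\lec\sigma$ is necessary. Indeed, let $f=\sigma^{-2}f_*((x-x_0)/\sigma)$, where $f_*\in C_0^\infty$ and $\int f_*\neq0$, and suppose that $u$ stays bounded while $\nu\to0$ and $\sigma/\nu\to0$. The field $u(x_0+\nu\,\cdot)$ solves the equations with unit viscosity and a force of width $\sigma/\nu$. By interior estimates for the Stokes system, it differs from the Stokes potential of this force by a locally uniformly bounded field. But that potential is of size $\log(\nu/\sigma)$ at the origin, which is a contradiction.

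We now prove the theorem, up to three estimates that are established in Sections~\ref{sec_prelims}--\ref{sec_nonlinear}. We denote the polar components of a field $v$ by $v^r,v^\theta$, and the coefficient of $\ee^{im\theta}$ in a function $\phi$ by $\phi_m(r)$. We set $\Delta_m:=\p_r^2+r^{-1}\p_r-m^2r^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We look for a solution of the form
\[
u=\bar u+v^0+v,\qquad v^0=\Omega^0(r)x^\perp,\qquad v^r=r^{-1}\p_\theta\psi,\quad v^\theta=-\p_r\psi,
\]
where $\psi_0=0$ and $\psi=\p_r\psi=0$ on $\p D$. We write $\omega:=\curl v=-\Delta\psi$. By \eqref{Omega}, $\p_r\curl\bar u=-f^\theta_0$. Hence the zeroth mode of the vorticity equation holds if
\begin{equation}\label{mean}
\p_r\curl v^0=g:=\nu^{-1}(\omega v^r)_0 .
\end{equation}
Since $\p_r\curl v^0=r^{-2}(r^3(\Omega^0)')'$ and $r^2(\omega v^r)_0=(r^2(v^rv^\theta)_0)'$, we satisfy \eqref{mean} by defining
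\begin{equation}\label{Omega0}
\Omega^0(r):=-\frac12\int_0^1\left(\frac1{\max(r,s)^2}-1\right)s^2g(s)\dd s=-\frac1\nu\int_r^1(v^rv^\theta)_0(s)\frac{\dd s}s .
\end{equation}
With $\mu:=f_0^\theta/r$, the modes $m\neq0$ of the vorticity equation read
\begin{equation}\label{modes}
\underbrace{(-\nu\Delta_m+im\Omega)\omega_m-im\mu\psi_m}_{=:(\cL v)_m}
=\nu(\curl f)_m\underbrace{-(\div(\omega v))_m-im\Omega^0\omega_m-gv^r_m}_{=:\cN(v)_m}.
\end{equation}
In Section~\ref{sec_prelims} we define a Banach space $X$ of such fields $v$, and in Section~\ref{sec_linear} we invert $\cL$ on each mode $m\neq0$. In Section~\ref{sec_nonlinear} we show that, if $\nu\leq\sigma$ and $\nu$ is small, then
\begin{gather}
\|\cL^{-1}(\nu\curl f)\|_X\lec(\nu/\sigma)^{1/60},\label{toshow1}\\
\|\cL^{-1}(\cN(v)-\cN(\tilde v))\|_X\lec(\|v\|_X+\|\tilde v\|_X)\|v-\tilde v\|_X,\label{toshow2}\\
\|v^0+v\|_{L^\infty}+\|\nabla(v^0+v)\|_{L^2}+\nu^{-1/7}\left(\|v^0\|_{L^\infty}+\|v\|_{L^2}\right)\lec\|v\|_X\label{toshow3}
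\end{gather}
for $v,\tilde v$ in the unit ball of $X$. If $\nu/\sigma$ is small, the Banach fixed point theorem gives a solution of \eqref{modes} with $\|v\|_X\lec(\nu/\sigma)^{1/60}$. Then $u\in H^1_0(D)$ is divergence free and solves the vorticity equation in distributions. As $D$ is simply connected, $u$ is a weak solution of \eqref{NSE}, and so it is smooth. Finally, \eqref{main_ests} follows from \eqref{toshow3}.
\end{proof}

There are two main difficulties. First, for $\sigma\sim\nu$ the perturbation $v$ need not tend to zero in $L^\infty$, and the estimates cannot lose any power of $\nu$. In the annulus where the force may concentrate we therefore measure the vorticity in $L^1$ and $L^\infty$, with weights that depend on $\nu|m|$. We cut off this annulus and use energy estimates near the centre and near the wall, where $\bar u$ vanishes but $v$ is much smaller.

Second, the inviscid linearisation is not invertible. Since $\bar u=0$ on $\p D$, the derivatives $\p_j\bar u$ are tangent to the wall and lie in its kernel. In physical terms, only a viscous layer can pass the total force $\nu\int f$ on to the wall. We determine the amplitude of this layer from an exact momentum balance, to which the nonlinear terms do not contribute (see \eqref{balance} and \eqref{moment}).

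We use two known ideas. The division of a test function by the base flow comes from Guo and Nguyen \cite{gn}; see also \cite{fglt_annulus}. The splitting into an inviscid part and an Airy-type layer at a wall at rest is used in \cite{gvm,cwz}.

Since the constants in Theorem~\ref{thm_main} do not depend on $\sigma$, we can pass to measures.

\begin{cor}[Measure forces]\label{cor_measure}
Let $\mathfrak f$ be a finite $\RR^2$-valued measure with compact support in $D$ and a smooth density near $0$, and suppose that $\Omega[\mathfrak f]>0$ on $[0,1)$. Let $f_\sigma$ be its standard mollification at scale $\sigma$. There is $c>0$ such that for small $\sigma$ and $\nu\leq c\sigma$ the system \eqref{NSE} with $f=f_\sigma$ has a solution vanishing on $\p D$, and these solutions converge to $\Omega[\mathfrak f]x^\perp$ in $L^2(D)$ as $\sigma\to0$. If also $\nu/\sigma\to0$, they converge uniformly and in $H^1(D)$.
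\end{cor}

For point forces $\mathfrak f=\sum_jF_j\delta_{x_j}$ the limit has piecewise constant vorticity. The $j$-th force lowers it by $x_j^\perp\cdot F_j/(2\pi|x_j|^2)$ as one crosses the circle $|x|=|x_j|$ outwards. Consequently, \emph{every} continuous circular flow with finitely many vorticity levels, zero velocity at the wall and positive angular velocity inside is an inviscid limit of steady flows that are forced only near finitely many points.

At the endpoint $\sigma\sim\nu$ a rescaling gives information on Leray's method of invading domains \cite{leray}, for which we refer to \cite{gkr,kr}.

\begin{cor}[Expanding discs]\label{cor_plane}
Let $f_*\in C_0^\infty(\RR^2;\RR^2)$ and $F:=\int f_*$, and let $w_*\in\RR^2$ satisfy $4\pi|w_*|^2<F\cdot w_*$. There is a disc $B\ni0$ such that, for each large $\Lambda$ and all large $R$, the problem
\[
-\Delta u+(u\cdot\nabla)u+\nabla p=\Lambda f_*,\quad\div u=0\quad\text{in }RB,\qquad u=0\quad\text{on }\p(RB)
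\]
has a solution $u_R$ with the following property. Every sequence $R\to\infty$ has a subsequence along which $u_R$ converges locally to a solution on $\RR^2$ with finite Dirichlet integral and velocity $\Lambda w_*$ at infinity.
\end{cor}
The disc $B$ is not centred at the origin. The corollary says nothing about the concentric discs used in \cite{gkr}, or about flow past an obstacle.

\section{Proof of the main result}
It remains to prove \eqref{toshow1}--\eqref{toshow3} and the corollaries. We assume throughout that $\nu$ is small. We state the estimates for $m\geq1$; negative modes are obtained by complex conjugation.

\subsection{Preliminaries}\label{sec_prelims}
For functions of $r$ we write $\|\phi\|^2:=\int_0^1|\phi|^2r\dd r$, while $L^q(I)$ refers to the measure $\mathrm{d}r$ on $I$. From \eqref{Omega}--\eqref{ass2} and the formula $r^3\Omega'=-\int_0^rs^3\mu\dd s$ we get
\begin{equation}\label{base}
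\Omega\sim1-r,\qquad\|\Omega\|_{W^{2,1}(0,1)}+\|\mu\|_{L^1(0,1)}+\|\mu\|_{L^\infty(0,\alpha)}\lec1 .
\end{equation}
On $[\beta,1]$ we have $\mu=0$ and $\Omega=c_0(r^{-2}-1)$, with $c_0\sim1$. The function $U:=r\Omega$ satisfies
\begin{equation}\label{ground}
-\Delta_1U=r\mu,\qquad U(0)=U(1)=0 .
\end{equation}

Let $\tau:=\min(\alpha,1-\beta)/5$ and
\[
J_j:=[\alpha-j\tau,\beta+j\tau],\qquad r_*:=\beta+3\tau,\qquad z(r):=\operatorname{dist}(r,J_0).
\]
We fix a smooth cutoff $\chi$ that equals $1$ near $J_0$ and is supported in the interior of $J_1$. With each $m$ we associate the numbers
\[
k:=\nu m,\quad\ell:=\frac\nu{\sqrt{k+k^2}},\quad d:=\min\Big(\Big(\frac\nu m\Big)^{1/3},\frac1m\Big),\quad\epsilon:=\sqrt{\nu\ell},\quad L:=\max(1,k^{-0.01}).
\]
Here $\ell$ is the thickness of an interior layer and $d$ is that of the wall layer. Note that $\nu/\ell^2=m+\nu m^2$, $\ell\leq\nu^{1/2}$, $m\ell\leq\min(1,k^{1/2})$, $d\leq\nu^{1/3}$ and $L\leq\nu^{-0.01}$.

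Let $H_m$ be the space of those $\phi$ for which $\phi\,\ee^{im\theta}\in H^1(D)$. On $H_m$ we set
\[
\begin{split}
\fa(\phi,\varphi)&:=\int_0^1\Big(\nu\phi'\varphi'+\frac{\nu m^2}{r^2}\phi\varphi+im\Omega\phi\varphi\Big)r\dd r,\\
\|\phi\|_m^2&:=\nu\|\phi'\|^2+\nu m^2\|\phi/r\|^2+m\|\sqrt\Omega\,\phi\|^2 .
\end{split}
\]
Then $|\fa(\phi,\bar\phi)|\sim\|\phi\|_m^2$, and multiplication by a fixed Lipschitz function is bounded on $H_m$, uniformly in $\nu$ and $m$. We will use the inequalities
\begin{gather}
\|\phi\|\lec\nu^{-1/2}d\,\|\phi\|_m,\qquad|\phi(1)|\lec(d/\nu)^{1/2}\|\phi\|_m,\label{E1}\\
\|\phi\|_{L^2(J_4)}\lec\nu^{-1/2}\ell\,\|\phi\|_m,\qquad\|\phi\|_{L^\infty(J_4)}\lec(\ell/\nu)^{1/2}\|\phi\|_m,\label{E2}\\
\int_0^1|\phi|\dd r\lec Lm^{-1/2}\|\phi\|_m,\qquad\int_0^1|\phi|r^m\dd r\lec L\nu^{-1/2}d^{3/2}\|\phi\|_m.\label{E3}
\end{gather}
For \eqref{E1}, use $\|\phi\|\leq\|\phi/r\|$, the bound $\|\phi\|^2\lec\delta^2\|\phi'\|^2+\delta^{-1}\|\sqrt\Omega\,\phi\|^2$ with $\delta=(\nu/m)^{1/3}$, and the trace inequality. For \eqref{E2}, use $\Omega\sim1$ on $J_4$ and interpolation. The first bound in \eqref{E3} follows from the Cauchy--Schwarz inequality, applied with $\|\sqrt\Omega\,\phi\|$ on $\{k<r<1-k\}$ and with $\|\phi/r\|$ elsewhere. The second follows from the first if $d=(\nu/m)^{1/3}$, and from $\int|\phi|r^m\dd r\leq m^{-1/2}\|\phi/r\|$ otherwise.

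If $E$ is real and Lipschitz, then $\phi'(E^2\bar\phi)'=|(E\phi)'|^2-|E'\phi|^2+2i\operatorname{Im}(E'\bar\phi(E\phi)')$. Hence
\begin{equation}\label{weight}
\|E\phi\|_m^2\lec|\fa(\phi,E^2\bar\phi)|+\nu\|E'\phi\|^2 .
\end{equation}

The regular solution of $-\Delta_m\psi=\omega$, $\psi(1)=0$ is
\[
\psi(r)=G\omega(r):=\int_0^1G(r,s)\omega(s)s\dd s,\qquad G(r,s):=\frac1{2m}\left(\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^m-(rs)^m\right).
\]
This formula gives $0\leq mG\leq1$, $s|\p_sG|\leq1$ and
\begin{equation}\label{BS}
|\psi'|+m|\psi|/r\lec\|\omega\|_{L^1(0,1)} .
\end{equation}
Moreover, by the product rule, for $r_0\in(0,1)$ and $\xi$ supported in $J_1$,
\begin{equation}\label{mass}
\Delta_m(\xi\,G(r_0,\cdot))\ \text{ is a measure of total mass }\lec\|\xi\|_{W^{2,1}} .
\end{equation}

\begin{defn}[The space $X$]\label{def_X}
For $\psi=G\omega$ we let $N_m(\omega):=P+Q+V$, where
\[
P:=\ell^{-1}\|\omega\|_{L^1(J_1)}+\|\omega\|_{L^\infty(J_1)},\qquad Q:=\epsilon^{-1}\|z\omega\|_m,\qquad V:=\epsilon^{-1}m\|\psi\|_{L^\infty(0,r_*)} .
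\]
Let $\Gamma(k):=k^{-0.1}$ for $k\leq1$ and $\Gamma(k):=k^{-3/2}$ for $k\geq1$. Then $X$ is the space of real fields $v$ whose stream function satisfies $\psi_0=0$, $\psi_m=G\omega_m$, $\psi_m'(1)=0$ and
\[
\|v\|_X:=\sup_{m\geq1}N_m(\omega_m)/\Gamma(\nu m)<\infty .
\]
\end{defn}

\begin{defn}[Size of a source]\label{def_size}
A bounded linear functional $h$ on $H_m$ has \emph{size} $S$ if
\begin{align}
|h(\phi)|&\leq S\nu\left(\|\phi'\|_{L^\infty}+\ell^{-1}\|\phi\|_{L^\infty}\right)&&\text{for Lipschitz }\phi\text{ supported in }J_2,\label{H1}\\
|h(z\phi)|&\leq S\epsilon\|\phi\|_m&&\text{for }\phi\in H_m,\label{H2}\\
|h(\phi)|&\leq S\epsilon L^{-1}\|\phi\|_m&&\text{for }\phi\in H_m\text{ supported in }[\beta+2\tau,1],\label{H3}\\
|h(\chi G(r_0,\cdot)/\Omega)|&\leq S\epsilon&&\text{for }r_0\in(0,r_*],\text{ if }k\leq1.\label{H4}
\end{align}
\end{defn}

\subsection{The wall layer and the Rayleigh equation}\label{sec_wall}
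By the Lax--Milgram lemma there is a unique $w\in H_m$ such that $w(1)=1$ and $\fa(w,\phi)=0$ whenever $\phi(1)=0$. The last claim of the next lemma says that $w$ can cancel a slip velocity. It is related to the classical absence of neutral modes for the Couette flow \cite{romanov}.

\begin{lem}[The wall layer]\label{lem_wall}
There is $c_1\sim1$ such that, for all $m\geq1$ and small $\nu$,
\[
\|\ee^{c_1(1-r)/d}w\|_m\lec(\nu/d)^{1/2}\sim\|w\|_m,\qquad\int_0^1(d+1-r)|w|r\dd r\lec d^2,\qquad\left|\int_0^1wr^{m+1}\dd r\right|\sim d .
\]
\end{lem}
\begin{proof}
Let $w^0(r):=\max(0,1-(1-r)/d)$, so that $\|w^0\|_m^2\lec\nu/d$. Apply \eqref{weight} to $\phi=w-w^0$ with $E=\ee^{c_1(1-r)/d}$, or with $E=1$. By \eqref{E1} the last term is absorbed if $c_1$ is small. Also $|\fa(\phi,E^2\bar\phi)|=|\fa(w^0,E^2\bar\phi)|\lec\|w^0\|_m\|E\phi\|_m$, since $E\lec1$ on the support of $w^0$. Together with \eqref{E1} this proves all the claims, except for the lower bound on the last integral.

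Suppose that this bound fails along a sequence of $\nu\to0$, $m$ and $f$. Then $d\to0$, and we may assume that $md\to\lambda_1\geq0$ and $2c_0md^3/\nu\to\lambda_2\geq0$. By the weighted bound, a subsequence of $y\mapsto w(1-dy)$ converges to an exponentially decaying function $Y$ on $[0,\infty)$ with
\[
-Y''+\lambda_1^2Y+i\lambda_2yY=0,\qquad Y(0)=1,\qquad\int_0^\infty Y\ee^{-\lambda_1y}\dd y=0 .
\]
Let $\Phi$ be the bounded solution of $-\Phi''+\lambda_1^2\Phi=Y$, $\Phi(0)=0$. Then $\Phi'$ and $\lambda_1\Phi$ decay exponentially, and $\Phi'(0)=\int Y\ee^{-\lambda_1y}\dd y=0$. Testing the equation for $Y$ with $\bar\Phi$ gives
\[
\int_0^\infty|Y|^2\dd y+i\lambda_2\int_0^\infty yY\bar\Phi\dd y=0 .
\]
On the other hand,
\[
\operatorname{Re}\int_0^\infty yY\bar\Phi\dd y=\int_0^\infty y\left(|\Phi'|^2+\lambda_1^2|\Phi|^2\right)\dd y+\tfrac12|\Phi(\infty)|^2>0 .
\]
The imaginary part of the first identity gives $\lambda_2=0$. Its real part then gives $Y=0$, a contradiction.
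\end{proof}

The inviscid part of $\cL$ leads to the operator $\cK\psi:=G(q\psi)$, where $q:=\mu/\Omega$ is supported in $[0,\beta]$. For $m=1$ we have $\cK U=U$, by \eqref{ground}. This is the only obstruction to inverting $I-\cK$.

\begin{lem}[The Rayleigh equation]\label{lem_ray}
Let $\psi\in C([0,r_*])$ and $\varrho:=\psi-\cK\psi$. Then, with the norms taken in $L^\infty(0,r_*)$,
\[
\|\psi\|_\infty\lec\|\varrho\|_\infty\quad\text{if }m\geq2,\qquad\|\psi\|_\infty\lec\|\varrho\|_\infty+|\psi(r_*)|\quad\text{if }m=1 .
\]
\end{lem}
\begin{proof}
The function $y:=\cK\psi$ solves $-\Delta_my-qy=q\varrho$ on $(0,1)$ and vanishes at both ends. Also $-\Delta_1U=qU$, and $U>0$ on $(0,1)$.

Let $m\geq2$. Testing with $\bar y$ and integrating by parts gives
\[
\|U(y/U)'\|^2+(m^2-1)\|y/r\|^2=\|y'\|^2+m^2\|y/r\|^2-\int_0^1q|y|^2r\dd r\lec T,
\]
where $T:=\|\varrho\|_\infty\|y\|_\infty$. Thus $\|y/r\|^2\lec T$ and $\|y'\|^2\lec T+\|y\|_\infty^2$. Since $\|y\|_\infty^2\leq2\|y'\|\|y/r\|$, we get $\|y\|_\infty^2\lec T$, that is, $\|y\|_\infty\lec\|\varrho\|_\infty$.

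If $m=1$, the equation integrates to $rU^2(y/U)'=-\int_0^rs^2\mu\varrho\dd s$. By \eqref{base}, $|(y/U)'|\lec\|\varrho\|_\infty$ on $(0,r_*]$. Hence $\|y\|_\infty\lec\|\varrho\|_\infty+|y(r_*)|$, and the claim follows.
\end{proof}

\subsection{The linearised problem}\label{sec_linear}
We now invert $\cL$. In the next lemma $h(r)$ is the value of $h$ on the function $\phi(r)=r$.

\begin{lem}[Inverse of $\cL$]\label{lem_linear}
Let $m\geq1$, let $\nu$ be small, and let $h$ have size $S$. There is a unique $\omega\in H_m$ such that $\psi=G\omega$ satisfies $\psi'(1)=0$ and
\begin{equation}\label{weak}
\fa(\omega,\phi)-im\int_0^1\mu\psi\phi\,r\dd r=h(\phi)\qquad\text{for all }\phi\in H_m\text{ with }\phi(1)=0 .
\end{equation}
Moreover $N_m(\omega)\lec S'$, where $S':=S$ for $m\geq2$ and $S':=S+\nu^{-13/12}|h(r)|$ for $m=1$.
\end{lem}
\begin{proof}
For $\psi\,\ee^{im\theta}\in H^2_0(D)$ the problem is a compact perturbation of $\nu\Delta^2$, and its solutions lie in $H^3(D)$ by elliptic regularity. By the Fredholm alternative it suffices to prove the estimate. Let $N=P+Q+V$ be as in Definition~\ref{def_X}. We will show that
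\begin{align}
P&\lec S+\nu^{1/4}N,\label{P}\\
Q&\lec S+P+V+\nu^{1/4}N,\label{Q}\\
V&\lec S'+P+\nu^{1/4}N.\label{V}
\end{align}
Together these give $N\lec S'+\nu^{1/4}N$, which proves the lemma.

\medskip\noindent\emph{Step 1. The interior: proof of \eqref{P}.}
Given $r_0\in J_1$, let $\kappa^2=m^2/r_0^2+im\Omega(r_0)/\nu$ with $\operatorname{Re}\kappa>0$. Then $\operatorname{Re}\kappa\sim|\kappa|\sim1/\ell$. The function $K(r):=\ee^{-\kappa|r-r_0|}/(2\nu\kappa)$ solves $-\nu K''+\nu\kappa^2K=\delta_{r_0}$. Let $\tilde\chi$ be a smooth cutoff that equals $1$ on $J_1$ and is supported in $J_2$, and let $\phi_{r_0}:=\tilde\chi K/r$. For some $c_2\sim1$,
\begin{equation}\label{kernel}
\nu\left(|\phi_{r_0}'|+\ell^{-1}|\phi_{r_0}|\right)\lec\ee^{-2c_2|r-r_0|/\ell}.
\end{equation}
An integration by parts gives
\[
\fa(\omega,\phi_{r_0})=\int\omega\Big(-\nu(\tilde\chi K)''+\nu\phi_{r_0}'+\Big(\frac{\nu m^2}{r^2}+im\Omega\Big)\tilde\chi K\Big)\dd r .
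\]
On $J_2$ the coefficient of $\tilde\chi K$ differs from $\nu\kappa^2$ by $O(\nu\ell^{-2}|r-r_0|)$. Thus \eqref{weak} implies
\[
|\omega(r_0)|\lec|h(\phi_{r_0})|+\int_{J_2}\ee^{-c_2|r-r_0|/\ell}\Big(|\omega|+\frac\ell\nu m|\mu\psi|\Big)\dd r .
\]
By \eqref{H1} and \eqref{kernel}, $|h(\phi_{r_0})|\lec S$. Applying \eqref{H1} to $\int_{J_1}\gamma(r_0)\phi_{r_0}\dd r_0$ with arbitrary $|\gamma|\leq1$, we also get $\int_{J_1}|h(\phi_{r_0})|\dd r_0\lec\ell S$. Therefore
\[
P\lec S+\|\omega\|_{L^1(J_2)}+\ell\epsilon\nu^{-1}V .
\]
Here $\ell\epsilon\nu^{-1}\leq\nu^{1/4}$, and $\|\omega\|_{L^1(J_2)}\lec\ell P+\ell^{3/2}Q$ by \eqref{E2}. This proves \eqref{P}.

\medskip\noindent\emph{Step 2. The wall: proof of \eqref{Q}.}
Write $\omega=\omega^D+bw$ with $b:=\omega(1)$, and set $W:=\epsilon^{-1}(\nu/d)^{1/2}|b|$. By \eqref{E1} and Lemma~\ref{lem_wall},
\[
W\lec Q,\qquad\|z\omega^D\|_m\lec\epsilon Q,\qquad\nu^{1/2}\|\omega^D\|\lec\epsilon(P+dQ),
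\]
where we also used $\|\omega\|_{L^2(J_1)}\leq\ell^{1/2}P$. In \eqref{weak} we may replace $\fa(\omega,\phi)$ by $\fa(\omega^D,\phi)$. We apply \eqref{weight} to $\omega^D$ with $E=z$. Since $z\mu$ is bounded and supported in $[0,\alpha]$, \eqref{H2} gives $\|z\omega^D\|_m\lec\epsilon(S+V+P+dQ)$. Hence
\begin{equation}\label{QW}
Q\lec S+P+V+W+\nu^{1/4}N .
\end{equation}

Next let $\zeta$ be a smooth cutoff that vanishes on $[0,\beta+2\tau]$ and equals $1$ on $[r_*,1]$. Taking $E=\zeta$ and using \eqref{H3} and \eqref{E2}, we get $\|\zeta\omega^D\|_m\lec\epsilon(S/L+\ell Q)$. By \eqref{E3},
\begin{equation}\label{slip}
\int_{r_*}^1|\omega^D|r^m\dd r\lec\nu^{-1/2}d^{3/2}\epsilon\,(S+\nu^{1/4}N).
\end{equation}
Let $H(r):=r^m-r_*^{2m}r^{-m}$, so that $\Delta_mH=0$, $H(r_*)=0$ and $0\leq H\leq r^m$ on $[r_*,1]$. Since $\psi(1)=\psi'(1)=0$, Green's identity gives
\begin{equation}\label{noslip}
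b\int_{r_*}^1wHr\dd r+\int_{r_*}^1\omega^DHr\dd r=-2mr_*^m\psi(r_*).
\end{equation}
On $[r_*,1]$ we have $|H-(1-r_*^{2m})r^m|\leq2mr_*^m(1-r)\lec1-r$. By Lemma~\ref{lem_wall}, the first integral in \eqref{noslip} equals $(1-r_*^{2m})\int_0^1wr^{m+1}\dd r+O(d^2)$, and so its modulus is $\sim d$. Also $\nu^{1/2}d^{-3/2}r_*^m\leq m^{3/2}r_*^m\lec1$. Hence \eqref{slip} and \eqref{noslip} yield $W\lec S+V+\nu^{1/4}N$, and \eqref{Q} follows from \eqref{QW}.

\medskip\noindent\emph{Step 3. The momentum balance for $m=1$.}
We claim that
\begin{equation}\label{m1}
|\psi(r_*)|\lec\epsilon\,(S'+\nu^{1/4}N)\qquad\text{if }m=1 .
\end{equation}
Here $d=\nu^{1/3}$ and $\epsilon\sim\nu^{3/4}$. We test \eqref{weak} with $\phi=r-w$. By \eqref{ground},
\[
\fa(\omega,r)=\nu b+i\int_0^1U\omega\,r\dd r=\nu b+i\int_0^1\mu\psi\,r^2\dd r .
\]
By the definition of $w$, $\fa(\omega,w)=b\,\fa(w,w)=b\,\fa(w,\bar w)$. Thus
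\begin{equation}\label{balance}
b\,(\nu-\fa(w,\bar w))=h(r)-h(w)-i\int_0^1\mu\psi w\,r\dd r .
\end{equation}
We have $|\fa(w,\bar w)|\sim\nu/d\gg\nu$. By Lemma~\ref{lem_wall} and the equation for $w$, the norms $\|w\|_{L^\infty(0,\beta)}$ and $\|w\|_{W^{1,\infty}(J_2)}$ are smaller than any power of $\nu$. We apply \eqref{H1} to $\chi w$ and \eqref{H2} to $(1-\chi)w$, noting that $(1-\chi)/z$ is Lipschitz. This gives $|h(w)|\lec S\epsilon(\nu/d)^{1/2}$. Hence \eqref{balance} implies $W\lec S'+\nu N$. Now \eqref{m1} follows from \eqref{noslip} and \eqref{slip}, because $|b|d=\epsilon W$.

\medskip\noindent\emph{Step 4. The stream function: proof of \eqref{V}.}
If $k>1$, then $\ell\leq\epsilon$ and $m^{-1/2}\leq\nu^{1/2}$. In this case \eqref{V} follows from \eqref{BS} and \eqref{E3}, which give $m|\psi|\lec\ell P+m^{-1/2}\epsilon Q$.

Let $k\leq1$ and $r_0\in(0,r_*]$. We test \eqref{weak} with $\phi:=G(r_0,\cdot)/\max(\Omega,d)$. The maximum differs from $\Omega$ only where $1-r\lec d$. On $[\beta+4\tau,1]$ we have $G(r_0,s)/(1-s)+|\p_sG(r_0,s)|\lec\ee^{-c_3m}$ for some $c_3\sim1$. Moreover, $\|\p_sG\|^2+m^2\|G/s\|^2=G(r_0,r_0)\leq1$. It follows that
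\begin{equation}\label{testV}
\nu\|\phi'\|^2+\nu m^2\|\phi/r\|^2\lec\nu+\nu d^{-1}\ee^{-c_3m}\lec\nu^{2/3},\qquad\|\phi\|_m\lec1 .
\end{equation}
Equation \eqref{weak} becomes
\[
im(\psi-\cK\psi)(r_0)=h(\phi)-\nu\int_0^1\Big(\omega'\phi'+\frac{m^2}{r^2}\omega\phi\Big)r\dd r+im\int_{\{\Omega<d\}}\Big(1-\frac\Omega d\Big)G(r_0,r)\,\omega\,r\dd r .
\]
By \eqref{E3}, the last term is $O(dL\epsilon Q)$. In the other two terms we write $\phi=\chi\phi+(1-\chi)\phi$. Then $|h(\phi)|\lec S\epsilon$ by \eqref{H4}, \eqref{H2} and \eqref{testV}. In the viscous term, $(1-\chi)\phi$ contributes $O(\nu^{1/3}\epsilon Q)$ by \eqref{testV}. After an integration by parts, $\chi\phi$ contributes $O(\nu P)$ by \eqref{mass} and \eqref{base}. Since $\nu\lec\epsilon$ for $k\leq1$, we obtain
\[
m\|\psi-\cK\psi\|_{L^\infty(0,r_*)}\lec\epsilon\,(S+P+\nu^{1/4}N).
\]
Lemma~\ref{lem_ray} and \eqref{m1} now give \eqref{V}.
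\end{proof}

\subsection{The force and the nonlinear terms}\label{sec_nonlinear}
We begin with \eqref{toshow1}. The force defines the functional
\[
h(\phi)=\nu\int_0^1(\curl f)_m\phi\,r\dd r=-\nu\int_0^1\left(rf_m^\theta\phi'+imf^r_m\phi\right)\dd r .
\]
By \eqref{ass1}, the norms of $f^r_m$ and $f^\theta_m$ in $L^1(J_2)$ are $\lec(1+\sigma m)^{-2}$. This gives \eqref{H1} and \eqref{H4} with $S\lec(1+\sigma m)^{-2}$, and \eqref{H3} is trivial. Only $r\leq\alpha$ contributes to $h(z\phi)$, and there $|(\curl f)_m|\lec m^{-2}$. Hence $|h(z\phi)|\lec\nu m^{-5/2}\|\phi\|_m\lec\epsilon m^{-2}\|\phi\|_m$, which gives \eqref{H2}. Finally, $|h(r)|\lec\nu$ for $m=1$. Since $(1+\sigma m)^{-2}\leq(\nu/\sigma)^{1/10}\Gamma(k)$ for $\nu\leq\sigma$, Lemma~\ref{lem_linear} yields
\[
\|\cL^{-1}(\nu\curl f)\|_X\lec(\nu/\sigma)^{1/10}+\nu^{-1/12}/\Gamma(\nu)\lec(\nu/\sigma)^{1/60},
\]
which is \eqref{toshow1}.

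For the nonlinear terms we use the majorants $e_\gamma(k):=k^{-\gamma}$ for $k\leq1$ and $e_\gamma(k):=k^{-2}$ for $k\geq1$. We omit the argument when it is $k=\nu m$. Note that $\epsilon\Gamma\sim\nu e_{0.35}$ and $\epsilon\Gamma/L\sim\nu e_{0.34}$. Comparison with an integral gives
\begin{equation}\label{conv}
\nu\sum_{n\neq0,m}e_\gamma(\nu|n|)\,e_{\gamma'}(\nu|m-n|)\lec e_\lambda(\nu m)
\end{equation}
for fixed $\gamma,\gamma'\in[0,1)$ and $\lambda\geq0$ with $\lambda>\gamma+\gamma'-1$.

\begin{lem}[Bounds on the modes]\label{lem_modes}
If $\|v\|_X\leq1$, then
\begin{gather}
\|\omega_m\|_{L^1(0,1)}+\|v_m\|_{L^\infty}\lec\nu e_{0.6},\label{B1}\\
\|\sqrt\Omega\,z\omega_m\|\lec\nu^{3/2}e_{0.85},\qquad\|z\omega_m\|\lec\nu^{7/6}e_{0.69},\label{B2}\\
|v_m|\lec m^{-1/2}\nu e_{0.36}\lec\nu^{3/2}e_{0.86}\qquad\text{outside }J_2,\label{B3}\\
|v^r_m|\lec\sqrt\Omega\,\nu e_{0.36}\qquad\text{on }(0,1),\label{B4}
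\end{gather}
where $v_m:=(v^r_m,v^\theta_m)=(im\psi_m/r,-\psi_m')$.
\end{lem}
\begin{proof}
By definition, $\|\omega_m\|_{L^1(J_1)}\lec\nu e_{0.6}$ and
\begin{equation}\label{B0}
\|z\omega_m\|_m+m\|\psi_m\|_{L^\infty(0,r_*)}\lec\nu e_{0.35}.
\end{equation}
This gives \eqref{B2}, by \eqref{E1} and $d\leq\nu^{2/3}k^{-1/3}$. By \eqref{E3}, the $L^1$ norm of $\omega_m$ outside $J_1$ is $\lec m^{-1/2}\nu e_{0.36}$. Together with \eqref{BS} this proves \eqref{B1}.

It also proves \eqref{B3} for the part of $\psi_m$ generated by the vorticity outside $J_1$. The remaining part $G(1_{J_1}\omega_m)$ is $O(m^{-1}\nu e_{0.36})$ at the endpoints of $J_1$, by \eqref{B0}. It is a multiple of $r^m$ to the left of $J_1$ and of $r^{-m}-r^m$ to the right. Its velocity outside $J_2$ is therefore at most $\nu e_{0.36}$ times a factor exponentially small in $m$, and \eqref{B3} follows.

On $(0,r_*]$ the bound \eqref{B4} follows from \eqref{B0} and \eqref{B3}. On $[r_*,1]$ we use $\psi_m(1)=0$ and \eqref{B3} to get $|v^r_m|\lec\min(1,m(1-r))\,m^{-1/2}\nu e_{0.36}$, which implies \eqref{B4}.
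\end{proof}

We turn to \eqref{toshow2}. The map $\cN$ is the sum of a quadratic and a cubic part. We show that the associated multilinear expressions have size $O(\Gamma)$ when their arguments $v,\tilde v,\hat v$ lie in the unit ball of $X$.

\medskip\noindent\emph{The quadratic part.} It is given by
\[
h(\phi)=\int_0^1\left(ra^r\phi'-ima^\theta\phi\right)\dd r,\qquad a^r:=(\omega\tilde v^r)_m,\quad a^\theta:=(\omega\tilde v^\theta)_m .
\]
Let $I_-:=(0,\alpha-2\tau)$ and $I_+:=(\beta+2\tau,1)$. Lemma~\ref{lem_modes} and \eqref{conv} give
\begin{gather*}
\|a^r\|_{L^1(0,1)}\lec\nu e_0,\qquad\|a^\theta\|_{L^1(0,1)}\lec\nu e_{1/4},\qquad\|za^r\|+\|1_{I_-}za^\theta\|\lec\nu^{3/2}e_{1/4},\\
\|1_{J_2}za^\theta\|\lec\nu^{3/2}e_{1/2},\qquad\|1_{I_+}za^\theta\|\lec\nu^{5/3}e_{0.56}.
\end{gather*}
The two $L^1$ bounds imply \eqref{H1} and \eqref{H4} with $S\lec\Gamma$. By \eqref{E1} and \eqref{E2},
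\[
\begin{split}
\frac{|h(z\phi)|}{\|\phi\|_m}&\lec\Big(\frac\ell\nu\Big)^{1/2}\|a^r\|_{L^1(J_1)}+\nu^{-1/2}\Big(\|za^r\|+\|1_{I_-}za^\theta\|+m\ell\|1_{J_2}za^\theta\|+md\|1_{I_+}za^\theta\|\Big)\\
&\lec\nu e_{1/4}.
\end{split}
\]
Here we used $\ell/\nu\leq k^{-1/2}$, $m\ell\leq\min(1,k^{1/2})$ and $\nu^{1/6}md\leq\min(1,k^{1/3})$. The last of these holds because $md=\min(1,\nu^{-1/3}k^{2/3})$. Since $\nu e_{1/4}\lec\epsilon\Gamma/L$, both \eqref{H2} and \eqref{H3} follow.

\medskip\noindent\emph{The cubic part.} Let $g$ and $\Omega^0$ now denote the symmetric bilinear forms in $v,\tilde v$ given by \eqref{mean} and \eqref{Omega0}. By \eqref{B1}, \eqref{B2} and \eqref{B4},
\begin{equation}\label{gbounds}
\|g\|_{L^1(0,1)}\lec\nu\sum_{n\geq1}e_{0.96}(\nu n)\lec1,\qquad\|zg\|\lec\nu^{3/2}\sum_{n\geq1}e_{1.21}(\nu n)\lec\nu^{0.29}.
\end{equation}
The first formula in \eqref{Omega0} then gives $|\Omega^0|\lec\Omega$ and $\|\Omega^0\|_{W^{2,1}(J_1)}\lec1$. The second formula and \eqref{B3} give $|\Omega^0|\lec\nu^{0.28}\Omega$ on $I_+$.

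Consider first $h(\phi)=im\int\Omega^0\hat\omega_m\phi\,r\dd r$. Then \eqref{H1} holds because $m\|\hat\omega_m\|_{L^1}\lec ke_{0.6}\lec\Gamma\nu/\ell$. The pointwise bounds on $\Omega^0$ and \eqref{B0} give \eqref{H2} and \eqref{H3}, by the Cauchy--Schwarz inequality. For \eqref{H4} we write $\hat\omega_m=-\Delta_m\hat\psi_m$ and integrate by parts. By \eqref{mass} with $\xi=\chi\Omega^0/\Omega$, the result is $\lec m\|\hat\psi_m\|_{L^\infty(J_1)}\lec\epsilon\Gamma$.

Next consider $h(\phi)=\int g\hat v^r_m\phi\,r\dd r$. On $J_2$ we have $|\hat v^r_m|\lec\epsilon\Gamma$, and $\epsilon\lec\nu/\ell$. Hence \eqref{gbounds} gives \eqref{H1} and \eqref{H4}. By \eqref{B4} and \eqref{gbounds}, $|h(z\phi)|\lec\nu^{1.29}e_{0.36}\|\phi\|_m\lec\nu e_{0.34}\|\phi\|_m$. This gives \eqref{H2} and \eqref{H3}.

\medskip\noindent\emph{The first moment.} The field $v^\sharp:=v^0+v\in H^1_0(D)$ is divergence free. Thus
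\[
\int_D(\curl v^\sharp)\,(v^\sharp)^\perp\dd x=\int_D\Big(\div(v^\sharp\otimes v^\sharp)-\tfrac12\nabla|v^\sharp|^2\Big)\dd x=0 .
\]
The functional $\cN(v)_1$ acts on $\phi$ as $(2\pi)^{-1}\int_D(\curl v^\sharp)\,v^\sharp\cdot\nabla(\phi\,\ee^{-i\theta})\dd x$. Since $\nabla(r\ee^{-i\theta})$ is constant,
\begin{equation}\label{moment}
\cN(v)_1(r)=0 .
\end{equation}
By multilinearity, $\cN(v)_m-\cN(\tilde v)_m$ has size $\lec\Gamma\,(\|v\|_X+\|\tilde v\|_X)\|v-\tilde v\|_X$. By \eqref{moment}, the additional term in $S'$ vanishes for it. Lemma~\ref{lem_linear} therefore gives \eqref{toshow2}.

\medskip
It remains to check \eqref{toshow3}, and we may take $\|v\|_X=1$. Summing \eqref{B1} gives $\|v\|_{L^\infty}\lec1$. By \eqref{B2}, $\|\omega_m\|^2\lec\ell\Gamma^2+\|z\omega_m\|^2\lec\nu e_{0.7}+\nu^{7/3}e_{1.38}$, and the sum over $m$ is $O(1)$. The function $\curl v^0$ has zero mean over $D$, and so it is bounded by \eqref{gbounds}. Hence $\|\nabla v^\sharp\|_{L^2}=\|\curl v^\sharp\|_{L^2}\lec1$. Finally, \eqref{B1} and \eqref{B4} give
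\[
\|v_m\|\leq\left(\|\psi_m\|_{L^\infty}\|\omega_m\|_{L^1(0,1)}\right)^{1/2}\lec\nu^{3/2}e_{0.98}.
\]
Thus $\|v\|_{L^2}\lec\nu^{0.52}$. By the second formula in \eqref{Omega0} and \eqref{B4},
\[
\|v^0\|_{L^\infty}\lec\nu^{-1}\|(v^rv^\theta)_0\|\lec\nu^{3/2}\sum_{n\geq1}e_{1.34}(\nu n)\lec\nu^{0.16}\leq\nu^{1/7}.
\]
This proves \eqref{toshow3} and completes the proof of Theorem~\ref{thm_main}.

\subsection{Measure forces and expanding discs}\label{sec_cor}
\begin{proof}[Proof of Corollary~\ref{cor_measure}]
For small $\sigma$ the fields $f_\sigma$ satisfy \eqref{ass1} with fixed $\alpha,\beta,M$, and they converge smoothly near the origin. After division by $1-r$, the kernel in \eqref{Omega} is $O(1/|y|)$, and it is Lipschitz in $y$ on $\{\alpha/2\leq|y|\leq\beta\}$, both uniformly in $r$. Hence $\Omega[f_\sigma]/(1-r)\to\Omega[\mathfrak f]/(1-r)$ uniformly. The limit is bounded below by a positive constant, since $\Omega[\mathfrak f]$ is continuous, is positive on $[0,1)$, and is a multiple of $r^{-2}-1$ near $r=1$. So \eqref{ass2} holds as well. Furthermore,
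\[
\Omega[f_\sigma]'(r)=-\frac1{2\pi r^3}\int_{|y|<r}y^\perp\cdot f_\sigma\dd y
\]
is uniformly bounded and converges for almost every $r$. Thus $\Omega[f_\sigma]x^\perp\to\Omega[\mathfrak f]x^\perp$ uniformly and in $H^1(D)$, and \eqref{main_ests} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_plane}]
Define $\eta\in(0,1)$ and $x_0\in D$ by $1-\eta^2=4\pi|w_*|^2/(F\cdot w_*)$ and $x_0^\perp=\eta w_*/|w_*|$. Then $\Omega[F\delta_{x_0}]>0$ on $[0,1)$ and $\Omega[F\delta_{x_0}](\eta)\,x_0^\perp=w_*$. Let
\[
B:=D-x_0,\qquad\sigma:=1/R,\qquad\nu:=1/(\Lambda R),\qquad f(x):=R^2f_*(R(x-x_0)).
\]
As in the previous proof, \eqref{ass1} and \eqref{ass2} hold uniformly for large $R$, and $\bar u$ converges uniformly to $\Omega[F\delta_{x_0}]x^\perp$. For $\Lambda\geq1/c$, let $u$ be given by Theorem~\ref{thm_main}. Then $u_R(y):=\Lambda u(x_0+y/R)$ solves the required problem. Its $L^\infty$ norm and its Dirichlet integral are bounded independently of $R$. By interior regularity, a subsequence converges locally smoothly to a solution $u_\infty$ on $\RR^2$ with finite Dirichlet integral.

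Korobkov, Pileckas and Russo \cite{kpr} proved that every solution of the unforced steady equations with finite Dirichlet integral in a plane exterior domain tends uniformly to a constant at infinity. To identify this constant for $u_\infty$, fix $T\geq1$ and average $u$ over an arc of $\{|x|=\eta\}$ of length $T/R$ that starts at $x_0$. The average of $\bar u+v^0$ tends to $w_*$ as $R\to\infty$, by \eqref{toshow3}. By \eqref{B1}, the averages of $v^r$ and $v^\theta$ are bounded by a multiple of
\[
\nu\sum_{m\geq1}e_{0.6}(\nu m)\min\Big(1,\frac1{\Lambda T\nu m}\Big)\lec(\Lambda T)^{-0.4}.
\]
So the average of $u_\infty/\Lambda$ over a segment of length $T$ starting at $0$ equals $w_*+O((\Lambda T)^{-0.4})$. Letting $T\to\infty$ shows that the constant is $\Lambda w_*$.
\end{proof}

\end{document}
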